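\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remarks}[lemma]{Remarks}
\def\R{\mathbb R}
\def\HH{\mathcal H}
\def\ii{\mathrm i}
\def\tmu{\tilde\mu}
\def\tg{\tilde\gamma}
\def\tu{\tilde u}
\def\tv{\tilde v}
\def\te{\tilde e}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\smallskip}
\newcommand{\pf}[1]{\bigskip\noindent\underline{Proof of #1:}}

\title{On the determination of measurable coefficients and of the initial density in a Fisher-KPP equation observed at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_t-Du_{xx}=u\,(\mu(x)-\gamma(x)u)$ in a bounded interval, when $u$ and $u_x$ are recorded at one point during a short time. Roques and Cristofol showed that such a record determines $\mu$ if $\mu$ is piecewise analytic and if $\gamma$ and the initial density are known. We first remove the analyticity hypothesis: for a positive initial density, $\mu$ is determined in $L^\infty$. If the initial density vanishes on a null set, a condition on the coefficients is only needed at its zeros. We then prove that, under two nondegeneracy conditions which hold generically, one record determines the three functions $\mu(x)$, $\gamma(x)$ and $u(0,x)$ at once. An explicit example shows that this last conclusion does not hold for every solution. The first result is obtained in imaginary time, and the second one from the nonlinear interaction of eigenmodes at large times.
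\end{abstract}

\section{Introduction and ecological background}

Reaction-diffusion equations entered population biology with the works of Fisher \cite{Fis}, Kolmogorov, Petrovsky and Piskunov \cite{KPP} and Skellam \cite{Ske}. In a heterogeneous habitat, a standard model \cite{SKT} for the density $u(t,x)$ is
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}-D\frac{\partial^2u}{\partial x^2}=u\,(\mu(x)-\gamma(x)u),\quad t>0,\ x\in(a,b).
\end{equation}
Here $D>0$ measures mobility, $\mu$ is the growth rate at low density and $\gamma$ measures competition. The fate of the population depends on the spatial arrangement of these coefficients \cite{CC}, which usually have to be inferred from observations of $u$. In a fragmented landscape they need not even be continuous.

The Carleman method of Bukhgeim and Klibanov \cite{BK} has been applied to (\ref{eq}) in \cite{CR08,CR13}. Recently, Chen and Ren \cite{ChR} used it to recover $\mu$, $\gamma$ and the initial density in a quasilinear model. All these works require $u$ to be measured over the whole habitat at one or two positive times.

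Roques and Cristofol \cite{RC} dispensed with such measurements. They proved that $\mu$ is determined by (i) the initial density and (ii) the values of $u$ and $u_x$ at one point $x_0$ for $t\in(0,\varepsilon)$. Cristofol, Garnier, Hamel and Roques \cite{CGHR} then determined $N$ coefficients of a polynomial reaction term from $N$ initial densities. Both proofs use Hopf's lemma, so they need the difference of two reaction terms to have a sign. For this reason the coefficients are assumed to be piecewise analytic.

More is known for linear equations. With a given initial state, the problem can be reduced to a hyperbolic or an elliptic one \cite{Kli,IY1,IY2}. In one dimension, Imanuvilov and Yamamoto \cite{IY3} determined $C^1$ potentials by transformation operators when the initial state is positive; some zeros are allowed in \cite{IY4}. With an unknown initial state, there are spectral results which use both endpoints \cite{SM} or conditions on supports \cite{Fei,FK}. These arguments need a potential which does not depend on time, whereas the potential $\mu-\gamma u$ in (\ref{eq}) does.

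Here we obtain two improvements for the nonlinear equation. First, the coefficients may be arbitrary bounded functions. Second, measurement (ii) alone, for a single solution, generically determines $\mu(x)$, $\gamma(x)$ and the initial density. To our knowledge, neither result was known.

Several ideas are borrowed. Quadratic heat equations were continued to complex times by Masuda \cite{Mas}. On the imaginary axis we meet a Schr\"odinger equation, which we treat in the manner of \cite{BK} and of Baudouin and Puel \cite{BP}. Our large-time expansion is of the type introduced by Foias and Saut \cite{FS}. The use of nonlinear interactions as a source of information is familiar from the work of Kurylev, Lassas and Uhlmann \cite{KLU}, where the sources can be chosen.

The results are stated in Section \ref{sec:res}, proved in Section \ref{sec:proofs} and discussed in Section \ref{sec:disc}. Three appendices contain the facts that we need about the direct problem.

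\section{Hypotheses and main results}\label{sec:res}

Let $(a,b)$ be a bounded interval. We consider
$$\left\{\begin{array}{l}
u_t-Du_{xx}=u\,(\mu(x)-\gamma(x)u),\quad t>0,\ x\in(a,b),\\
\alpha_1u(t,a)-\beta_1u_x(t,a)=0,\quad \alpha_2u(t,b)+\beta_2u_x(t,b)=0,\quad t>0,\\
u(0,x)=u_0(x),\quad x\in(a,b).
\end{array}\right.\qquad(\mathcal P_{\mu,\gamma,u_0})$$
The constants $D>0$ and $\alpha_j,\beta_j\ge0$, with $\alpha_j+\beta_j>0$, are known. Our standing hypothesis, also made on the functions bearing a tilde, is
\begin{equation}\label{hyp}
\mu,\gamma,u_0\in L^\infty(a,b),\qquad\gamma\ge0,\qquad u_0\ge0,\qquad u_0\not\equiv0.
\end{equation}
Equalities between such functions hold almost everywhere.

Let $\HH\subset C^1([a,b])$ be the space of $H^2$ functions which satisfy the boundary conditions. Let $A=-D\,d^2/dx^2$, with domain $\HH$. The problem has a unique solution which is bounded for bounded times. It is positive in $(0,\infty)\times(a,b)$ and belongs to $C([0,\infty);L^2)\cap C^1((0,\infty);L^2)\cap C((0,\infty);\HH)$; see \cite{Hen}.

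We fix $x_0\in[a,b]$ and $\varepsilon>0$. Two solutions give the same measurements if
\begin{equation}\label{M}
u(t,x_0)=\tu(t,x_0)\quad\hbox{and}\quad u_x(t,x_0)=\tu_x(t,x_0)\quad\hbox{for all }t\in(0,\varepsilon).
\end{equation}

Our first result concerns a known initial density.

\begin{theorem}\label{th1}
Let $u_0\in\HH$ and $Z=\{x\in(a,b)\cup\{x_0\}:u_0(x)=0\}$. Assume that the solutions of $(\mathcal P_{\mu,\gamma,u_0})$ and $(\mathcal P_{\tmu,\gamma,u_0})$ satisfy \eqref{M}.

(a) If $Z$ is empty, then $\mu=\tmu$ in $(a,b)$.

(b) More generally, $\mu=\tmu$ in $(a,b)$ if $Z$ has measure zero and if, for each $z\in Z$, there is $\delta>0$ such that $\mu-\tmu$ does not change sign in either of the sets $(z-\delta,z)\cap(a,b)$ and $(z,z+\delta)\cap(a,b)$.
\end{theorem}

Piecewise analytic coefficients satisfy the sign condition at every point. Thus (b) contains Theorem 2.1 of \cite{RC}. It also removes the hypothesis, made there, that $u_0(x_0)\ne0$ or that $u_{xx}(t,x_0)$ is measured.

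Part (a) extends to several coefficients.

\begin{theorem}\label{th2}
Let $f(x,z)=\sum_{k=1}^n\mu_k(x)z^k$ and $\tilde f(x,z)=\sum_{k=1}^n\tmu_k(x)z^k$ have coefficients in $L^\infty(a,b)$, with $\mu_k=\tmu_k$ for $k$ outside a set $K$ of $N$ indices. Let $u_0^1,\dots,u_0^N\in\HH$ take positive and pairwise distinct values at each point of $(a,b)\cup\{x_0\}$. Let $u^j$ and $\tu^j$ be the solutions starting from $u_0^j$, with reaction terms $f$ and $\tilde f$. If they exist on $(0,\varepsilon)$ and satisfy \eqref{M} for each $j$, then $f=\tilde f$.
\end{theorem}

We now let the initial density be unknown. Assume that $\operatorname{ess\,inf}\gamma>0$. Then $u(t,\cdot)$ converges uniformly to a steady state $p$. This is the unique positive steady state if the principal eigenvalue of $A-\mu$ is negative, and $p=0$ otherwise; see \cite[Ch.~3]{CC}, whose comparison arguments apply to bounded coefficients. The linearized operator is
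$$L=A+q,\qquad q=2\gamma p-\mu.$$
We denote its eigenvalues by $\lambda_1<\lambda_2<\cdots$ and its normalized eigenfunctions by $e_k$. We have $\lambda_1>0$ unless the principal eigenvalue of $A-\mu$ is $0$, in which case $\lambda_1=0$. Our first condition is:
\begin{itemize}
\item[(H1)] the numbers $\lambda_k$, $k\ge1$, are linearly independent over $\mathbb Q$.
\end{itemize}
Let $\Sigma$ be the set of nonempty finite sums of eigenvalues, repetitions being allowed. Under (H1), $u-p$ has an asymptotic expansion $\sum_{\nu\in\Sigma}e^{-\nu t}v_\nu(x)$ as $t\to\infty$, in which $v_{\lambda_k}=c_ke_k$ for some numbers $c_k$ (Appendix C). Our second condition says that every mode is present:
\begin{itemize}
\item[(H2)] $c_k\ne0$ for all $k\ge1$.
\end{itemize}

\begin{theorem}\label{th3}
Let $\gamma$ be positive and Lipschitz continuous on $[a,b]$, and let $(\mu,\gamma,u_0)$ satisfy (H1) and (H2). Let $(\tmu,\tg,\tu_0)$ be any triple satisfying \eqref{hyp} and $\operatorname{ess\,inf}\tg>0$. If the solutions of $(\mathcal P_{\mu,\gamma,u_0})$ and $(\mathcal P_{\tmu,\tg,\tu_0})$ satisfy \eqref{M}, then
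$$\mu=\tmu,\qquad\gamma=\tg,\qquad u_0=\tu_0\qquad\hbox{in }(a,b).$$
\end{theorem}

The two conditions are generic in the sense of Baire, even if the support of $u_0$ is prescribed.

\begin{proposition}\label{gen}
Fix $\gamma$ as in Theorem \ref{th3}.

(a) Let $E$ be a Banach space which contains $C^\infty([a,b])$ and is continuously embedded in $L^\infty(a,b)$. Then (H1) holds for a residual set of $\mu\in E$.

(b) Let $\mu$ satisfy (H1) and let $J\subset[a,b]$ be any closed interval of positive length. Let $X_J$ be the cone of nonnegative continuous functions supported in $J$, with the uniform distance. Then (H2) holds for a residual set of $u_0\in X_J$.
\end{proposition}

However, some hypothesis is needed in each of Theorems \ref{th1} and \ref{th3}.

\begin{proposition}\label{cex}
Take Neumann boundary conditions.

(a) If $\gamma\equiv0$, there are continuous piecewise affine functions $\mu\ne\tmu$, a smooth $u_0$ vanishing on an interval and a point $x_0$ such that $(\mathcal P_{\mu,0,u_0})$ and $(\mathcal P_{\tmu,0,u_0})$ give the same measurements.

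(b) For each $x_0$, there are distinct smooth triples $(\mu,\gamma,u_0)$, with $\gamma>0$ and $u_0>0$, whose solutions are not stationary and give the same measurements.
\end{proposition}

\begin{remarks}\rm
\begin{itemize}
\item In Theorem \ref{th3}, the triple $(\tmu,\tg,\tu_0)$ is subject to no genericity, regularity or proximity condition. The density $u_0$ may vanish on a large interval around $x_0$.
\item By \cite{CGHR}, two initial densities are needed in general to determine two coefficients. Theorem \ref{th3} shows that one is generically enough, and that it need not be known.
\item For constant $\gamma$, Theorem 2.4 of \cite{RC} determines $\gamma$ when $u_0(x_0)=0$ and $u_{xx}(t,x_0)$ is measured. Under (H1) and (H2), both requirements disappear.
\end{itemize}
\end{remarks}

\section{Proofs}\label{sec:proofs}

After affine changes of $x$ and $t$, we assume that $D=1$ and $(a,b)=(0,\pi)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and scalar products, and $c,C$ for positive constants.

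\subsection{Known initial density}

The sign argument of \cite{RC} is replaced by the following lemma.

\begin{lemma}\label{loc}
Let $f,\tilde f,K,u^j,\tu^j$ be as in Theorem \ref{th2}, but only assume that the values $u_0^j(x_1)$ are positive and pairwise distinct at one point $x_1\in[0,\pi)$. If \eqref{M} holds at $x_1$ for each $j$, then $m=(\mu_k-\tmu_k)_{k\in K}$ vanishes in a right neighbourhood of $x_1$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{loc}:}

\step{Step 1: We pass to imaginary time.}
By Lemma \ref{cplx}, the solutions extend to a closed half-disc $\{|t|\le T,\ \operatorname{Re}t\ge0\}$. The equalities (\ref{M}) at $x_1$ extend with them. Fix a small $\delta\le1/2$. For $|\tau|\le T$ and $0\le y<\delta$, define the vectors
$$U(\tau,y)=(u^j-\tu^j)_j(\ii\tau,x_1+y),\qquad W(\tau,y)=(u^j_t-\tu^j_t)_j(\ii\tau,x_1+y),$$
and set $U=W=0$ for $y<0$. We also regard $m$ as a function of $y$, equal to $0$ for $y<0$. Then $W$ is continuous in $\tau$ with values in $L^2$, $U_\tau=\ii W$ and $U(0,\cdot)=0$.

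Since $U=U_y=0$ at $y=0$, the equation
$$W^j-U^j_{yy}=\mathbf 1_{\{y>0\}}\big(f(x,u^j)-\tilde f(x,\tu^j)\big)$$
holds across $y=0$. Differentiate it in $\tau$, and set $P=\ii\partial_\tau+\partial_y^2$. In the sense of distributions,
$$PW^j=-\mathbf 1_{\{y>0\}}\big(f_z(x,u^j)u^j_t-\tilde f_z(x,\tu^j)\tu^j_t\big).$$
With $w=\sum_j|u_t^j(\ii\tau,x_1+y)|$, Lemma \ref{cplx} therefore gives
\begin{equation}\label{PW}
|PW|\le C|W|+Cw\,(|U|+|m|),\qquad \operatorname*{ess\,sup}_y\int_{-T}^Tw^2\,d\tau<\infty.
\end{equation}
In particular $PW\in L^2$. At $\tau=0$ we have $W^j=\sum_{k\in K}m_k\,(u_0^j)^k$. The matrix $(u_0^j(x_1)^k)_{j,k}$ is invertible by Descartes' rule of signs. Hence, for $\delta$ small,
\begin{equation}\label{mW}
|m(y)|\le C|W(0,y)|.
\end{equation}

\step{Step 2: We prove that $W_y\in L^2_{\rm loc}((-T,T)\times(-1,\delta))$.}
Let $g=\theta(\tau)W$ with $\theta\in C_c^\infty(-T,T)$. Then $G=Pg\in L^2$. After a Fourier transform in $\tau$, we have $\hat g_{yy}-\xi\hat g=\hat G$, and $\hat g=0$ for $y<0$. If $\xi\le0$, then
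$$\hat g_y(\xi,y)=\int_0^y\cos\big(\sqrt{-\xi}\,(y-y')\big)\,\hat G(\xi,y')\,dy'.$$
If $\xi>0$, we multiply by $\zeta^2\overline{\hat g}$, with $\zeta\in C_c^\infty(-1,\delta)$, and integrate by parts. In both cases, $\|\zeta\hat g_y\|\le C(\|\hat g\|+\|\hat G\|)$ in $L^2(dy)$, with $C$ independent of $\xi$. We conclude by Plancherel's theorem.

\step{Step 3: A Carleman estimate.}
Let $\varphi(\tau,y)=\frac12(1-y)^2-\tau^2$. We claim that, for $g\in C_c^\infty(\R\times(-1,\frac12))$ and $s\ge2$,
\begin{equation}\label{carl}
s^3\|e^{s\varphi}g\|^2+s^{3/2}\|(e^{s\varphi}g)(0,\cdot)\|^2\le C\|e^{s\varphi}Pg\|^2.
\end{equation}
Set $z=e^{s\varphi}g$. Then $e^{s\varphi}Pg=Sz+Bz$, where
$$S=\ii\partial_\tau+\partial_y^2+s^2\varphi_y^2,\qquad B=-s(2\varphi_y\partial_y+\varphi_{yy}+\ii\varphi_\tau)$$
are respectively symmetric and skew-symmetric. Their commutator is $[S,B]=-4s\partial_y^2+4s^3\varphi_y^2-2s$. Since $|\varphi_y|\ge1/2$,
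$$\|e^{s\varphi}Pg\|^2=\|Sz\|^2+\|Bz\|^2+\langle[S,B]z,z\rangle\ge\|Sz\|^2+\tfrac12s^3\|z\|^2.$$
Moreover $\frac{d}{d\tau}\int|z|^2dy=2\operatorname{Im}\int Sz\,\bar z\,dy$, so that $\|z(0,\cdot)\|^2\le2\|Sz\|\,\|z\|$. This proves (\ref{carl}). By mollification, (\ref{carl}) remains true for compactly supported $g\in C(\R;L^2)$ with $Pg\in L^2$.

\step{Step 4: We prove that $m=0$ near $y=0$.}
Take $r>0$ with $4r<\delta$ and $3r<T^2$. Let $\chi=\chi_0(\varphi)$, where $\chi_0$ is smooth and nondecreasing, equal to $0$ below $\frac12-3r$ and to $1$ above $\frac12-2r$. The function $g=\chi W$ is supported in $\{0\le y\le4r,\ \tau^2\le3r\}$. By Step 2, $[P,\chi]W\in L^2$, and this term is supported where $\varphi\le\frac12-2r$.

The weight $\chi e^{s\varphi}$ is nonincreasing in $|\tau|$. From $U=\ii\int_0^\tau W$ and (\ref{mW}), we get
$$\sup_\tau\big(\chi e^{s\varphi}|U|\big)^2\le T\int|e^{s\varphi}g|^2d\tau,\qquad\sup_\tau\chi e^{s\varphi}|m|\le C|(e^{s\varphi}g)(0,y)|.$$
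With (\ref{PW}), this yields
$$\|e^{s\varphi}Pg\|^2\le C\|e^{s\varphi}g\|^2+C\|(e^{s\varphi}g)(0,\cdot)\|^2+Ce^{2s(1/2-2r)}.$$
For large $s$, the first two terms are absorbed in (\ref{carl}). Letting $s\to\infty$, we find that $W(0,y)=0$ wherever $\varphi(0,y)>\frac12-2r$. The lemma follows from (\ref{mW}). $\Box$

\pf{Theorem \ref{th2}}
Let $x_1$ be the supremum of the points $x\in[x_0,\pi]$ such that $m=0$ in $(x_0,x)$. In $(0,\varepsilon)\times(x_0,x_1)$, each $u^j-\tu^j$ solves a homogeneous linear equation with a locally bounded potential. By Theorem \ref{ucp}(a) it vanishes there, so (\ref{M}) holds at $x_1$. If $x_1<\pi$, Lemma \ref{loc} contradicts the definition of $x_1$. The interval $(0,x_0)$ is treated symmetrically. $\Box$

\pf{Theorem \ref{th1}}
Part (a) is the case $K=\{1\}$ of Theorem \ref{th2}. For (b), set $m=\mu-\tmu$ and define $x_1$ as above. Again (\ref{M}) holds at $x_1$. If $x_1<\pi$, Lemma \ref{loc} shows that $x_1\in Z$. Exchanging the two solutions if necessary, we may then assume that $m\ge0$ in $(x_1,x_1+\delta)\subset(0,\pi)$.

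The function $m$ is not zero in $(x_1,x_1+\delta/4)$, and $u_0>0$ almost everywhere. Hence $mu\ge c$ for small $t$ on a fixed subset of this interval of positive measure.

Let $U=u-\tu$. Let $\zeta\ge0$ be a smooth function, equal to $1$ for $x\le x_1+\delta/2$ and to $0$ for $x\ge x_1+\delta$. The function $V=\zeta U\mathbf 1_{\{x>x_1\}}$ vanishes at $t=0$ and solves, on the whole line,
$$V_t-V_{xx}-\kappa V=\zeta mu\,\mathbf 1_{\{x>x_1\}}-2\zeta'U_x-\zeta''U,$$
where $\kappa=\tmu-\gamma(u+\tu)$ is extended by $0$. The last two terms are bounded for small $t$ and supported in $\{x\ge x_1+\delta/2\}$. The fundamental solution of the left-hand side lies between $e^{-Ct}$ and $e^{Ct}$ times the heat kernel. Therefore, for small $t$,
$$0=V(t,x_1)\ge c\sqrt t\,e^{-\delta^2/(32t)}-Ce^{-\delta^2/(16t)},$$
which is impossible. Thus $x_1=\pi$, and the same argument applies to the left of $x_0$. $\Box$

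\subsection{Unknown initial density}

For $w\in\HH$, we define the numbers $\ell(w)$ and $\ell^*(w)$ by
$$(w,w')(0)=\ell(w)\,(\beta_1,\alpha_1),\qquad(w,w')(\pi)=\ell^*(w)\,(\beta_2,-\alpha_2).$$
They do not vanish on eigenfunctions. We choose the signs of the $e_k$ so that $\ell(e_k)>0$. Objects attached to $(\tmu,\tg,\tu_0)$ bear a tilde. The notation $\omega_k$, $\delta_1$, $\delta_2$, $\Delta$ is that of Theorem \ref{SL}.

\pf{Theorem \ref{th3}}
By Lemma \ref{cplx}, the solutions are analytic in $t>0$, so (\ref{M}) holds for all $t>0$.

We may assume that $x_0=0$. Indeed, the function equal to $u$ in $(0,x_0)$ and to $\tu$ in $(x_0,\pi)$ solves the problem whose coefficients and initial density are glued in the same way. This glued triple satisfies the hypotheses made on $(\tmu,\tg,\tu_0)$, and its solution gives the same measurements as $u$ at $x=0$. The case $x_0=0$ therefore gives the conclusion in $(x_0,\pi)$, and a reflection gives it in $(0,x_0)$. From now on,
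\begin{equation}\label{data}
\ell(u(t))=\ell(\tu(t))\quad\hbox{for all }t>0.
\end{equation}

\step{Step 1: We prove that $L$ and $\tilde L$ have the same spectrum.}
Suppose first that $\tilde\lambda_1=0$. Then $\tilde p=0$. For small $c>0$, $c\,\te_1/t$ is a subsolution for $t\ge1$, and it lies below $\tu$ at $t=1$ by Hopf's lemma. So $\ell(\tu(t))$ tends to $0$ no faster than $1/t$. This contradicts (\ref{data}), because $\ell(u(t))$ converges exponentially fast.

Thus Lemma \ref{exp} applies to $v=u-p$ and to $\tv=\tu-\tilde p$. Setting $v_\nu=0$ for $\nu\notin\Sigma$, and likewise for $\tv_\nu$, we deduce from (\ref{data}) that
\begin{equation}\label{tr}
\ell(p)=\ell(\tilde p),\qquad\ell(v_\nu)=\ell(\tv_\nu)\quad\hbox{for all }\nu>0.
\end{equation}
When the right-hand side of the recurrence (\ref{rec}) for $\tv_\nu$ vanishes, $\tv_\nu$ is independent of $t$ and belongs to $\ker(\tilde L-\nu)$.

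Suppose that $\tv_\nu\ne0$ for some $\nu\notin\Sigma$, and take the smallest such $\nu$. Since $\Sigma$ is stable under addition, the right-hand side of (\ref{rec}) vanishes. Then $\tv_\nu$ is an eigenfunction with $\ell(\tv_\nu)=0$, which is impossible. So $\tv_\nu=0$ for all $\nu\notin\Sigma$.

By (H1), $\lambda_k\notin\Sigma+\Sigma$. Hence $\tv_{\lambda_k}\in\ker(\tilde L-\lambda_k)$, and $\tv_{\lambda_k}\ne0$ by (H2) and (\ref{tr}). Every $\lambda_k$ is thus an eigenvalue of $\tilde L$. The asymptotics (\ref{asy}) force $\lambda_k=\tilde\lambda_k$ for large $k$, and therefore for all $k$.

In particular $\tilde L$ satisfies (H1), and all the $\tv_\nu$ are independent of $t$. For $\nu=\sum n_k\lambda_k$, we divide $v_\nu$ and $\tv_\nu$ by $\prod c_k^{n_k}$ and keep the same notation. This preserves (\ref{rec}) and (\ref{tr}), and gives
$$v_{\lambda_k}=e_k,\qquad\tv_{\lambda_k}=\rho_k\te_k,\qquad\rho_k=\ell(e_k)/\ell(\te_k).$$
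By (\ref{asy}), $\rho_k\to1$.

\step{Step 2: We prove that}
\begin{equation}\label{mass}
\int_0^\pi\gamma v_\nu\,dx=\int_0^\pi\tg\tv_\nu\,dx\quad\hbox{for all }\nu\in\Sigma.
\end{equation}
Fix $\nu\in\Sigma$ and let $n\to\infty$. By (H1), as soon as $\lambda_n>\nu$, the recurrence reads
$$(L-\lambda_n-\nu)\,v_{\lambda_n+\nu}=-2\gamma\sum v_{\nu'}\,v_{\lambda_n+\nu''}.$$
Here and below, the sum runs over $\nu'\in\Sigma$ and $\nu''\in\Sigma\cup\{0\}$ with $\nu'+\nu''=\nu$.

For large $n$ and $j\ne n$, we have $|\lambda_j-\lambda_n-\nu|\ge c|j-n|(j+n)$. Expanding $h\in L^2$ in eigenfunctions and using (\ref{asy}) and the Cauchy-Schwarz inequality, we get
$$(L-\lambda_n-\nu)^{-1}h=-\frac{\langle h,e_n\rangle}{\nu}\,e_n+r,\qquad\|r\|_\infty+\frac{\|r'\|_\infty}{n}\le\frac Cn\|h\|.$$
In particular $|\ell(r)|\le C\|h\|\,\ell(e_n)/n$. Moreover $e_n^2$ converges weakly to $1/\pi$. By induction on $\nu$, it follows that
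$$\|v_{\lambda_n+\nu}-a_\nu e_n\|_\infty\to0,\qquad\ell(v_{\lambda_n+\nu})/\ell(e_n)\to a_\nu,$$
where
\begin{equation}\label{anu}
a_0=1,\qquad\nu a_\nu=\frac2\pi\sum a_{\nu''}\int_0^\pi\gamma v_{\nu'}\,dx.
\end{equation}
In the same way, $\ell(\tv_{\lambda_n+\nu})/\ell(\rho_n\te_n)\to\tilde a_\nu$, where the $\tilde a_\nu$ satisfy (\ref{anu}) with $\tg\tv_{\nu'}$ in place of $\gamma v_{\nu'}$. By (\ref{tr}), $a_\nu=\tilde a_\nu$ for all $\nu$. Isolating the term $\nu'=\nu$ in (\ref{anu}), we obtain (\ref{mass}) by induction.

\step{Step 3: We prove that $\gamma=\tg$.}
Since $\gamma$ is Lipschitz continuous, (\ref{asy}) gives $\langle\gamma,e_n\rangle=O(1/n)$. For $\nu=\lambda_n$, (\ref{mass}) reads
\begin{equation}\label{first}
\langle\gamma,e_n\rangle=\rho_n\langle\tg,\te_n\rangle,
\end{equation}
so that $\langle\tg,\te_n\rangle=O(1/n)$ as well. This is the only regularity used in this step.

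Fix an integer $d\ge0$ and let $\nu_j=\lambda_j+\lambda_{j+d}$. Set $\kappa=1$ if $d=0$ and $\kappa=2$ otherwise. Then $(L-\nu_j)v_{\nu_j}=-\kappa\gamma e_je_{j+d}$, whence
\begin{equation}\label{second}
\nu_j\int\gamma v_{\nu_j}=\kappa\int g_j\,\gamma\,e_je_{j+d},\qquad g_j=\sum_nb_{j,n}e_n,\quad b_{j,n}=\frac{\nu_j\langle\gamma,e_n\rangle}{\nu_j-\lambda_n}.
\end{equation}

We have $\sqrt{\nu_j}=\sqrt2\,(\omega_j+d/2)+o(1)$. As $\sqrt2$ is at distance more than $2/5$ from $\mathbb Z$, there are infinitely many $j$ for which $\sqrt{\nu_j}$ is at distance at least $1/5$ from $\omega_1+\mathbb Z$. We let $j\to\infty$ through these values. Then, for all $n$,
$$\Big|\frac{\nu_j}{\nu_j-\lambda_n}\Big|\le\frac{Cj}{1+|n-\sqrt{\nu_j}|}.$$
Let $g_j^\flat$ be the part of the series $g_j$ with $1.3j\le n\le1.5j$. Outside this range the above quotient is bounded, and it tends to $1$ for fixed $n$. Hence $g_j-g_j^\flat\to\gamma$ in $L^2$.

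Inside this range, $|b_{j,n}|\le C/(1+|n-\sqrt{\nu_j}|)$. So $g_j^\flat$ is bounded in $L^2$, and the absolute values of its coefficients have a sum $O(\log j)$. Also, all the frequencies $\omega_n\pm\omega_j\pm\omega_{j+d}$ have modulus at least $cj$. For $\Phi\in C^1([0,\pi])$, (\ref{asy}) and an integration by parts thus give $\int\Phi\,e_ne_je_{j+d}=O(1/j)$, uniformly in this range. Consequently $\int g_j^\flat\,\Phi\,e_je_{j+d}\to0$. By density in $L^2$, the same holds with $\gamma$ in place of $\Phi$.

Finally, $e_je_{j+d}$ converges weakly to $\cos(dx)/\pi$. Thus (\ref{second}) gives
$$\nu_j\int\gamma v_{\nu_j}\to\frac\kappa\pi\int_0^\pi\gamma(x)^2\cos(dx)\,dx.$$
The same computation applies to $\tv_{\nu_j}$, with an extra factor $\rho_j\rho_{j+d}\to1$. By (\ref{mass}), $\gamma^2$ and $\tg^2$ have the same cosine series. Both functions being positive, $\gamma=\tg$.

\step{Step 4: We prove that $q=\tilde q$.}
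This step is a linear uniqueness statement in the spirit of \cite{IY3}, in which $\gamma$ plays the role of a known initial state. We prove it because $q$ is only bounded and $\gamma$ need not satisfy the boundary conditions.

By Theorem \ref{SL}, the product $\ell(e_k)\ell^*(e_k)$ depends only on the spectrum. Hence $\rho_k=\ell^*(\te_k)/\ell^*(e_k)$, and (\ref{first}) becomes
\begin{equation}\label{right}
\langle\gamma,e_k\rangle\,\ell^*(e_k)=\langle\gamma,\te_k\rangle\,\ell^*(\te_k)\quad\hbox{for all }k.
\end{equation}
In this step we regard all functions as depending on $y=\pi-x$. Set
$$W=\cos(t\sqrt L)\gamma,\qquad\tilde W=\cos(t\sqrt{\tilde L})\gamma,\qquad Y=W-\tilde W,\qquad h=\tilde q-q.$$
Then $Y$ is even in $t$, $Y(0,\cdot)=0$ and $Y_{tt}-Y_{yy}=H$, where $H=hW-\tilde qY$.

For a test function $\theta(t)$, the eigenfunction expansions of $\int\theta W\,dt$ and $\int\theta\tilde W\,dt$ converge in $\HH$. By (\ref{right}), $\ell^*(\int\theta Y\,dt)=0$. So $Y$ has zero Cauchy data at $y=0$, and d'Alembert's formula in the $y$ direction gives
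\begin{equation}\label{side}
Y(t,y)=-\frac12\int_0^y\int_{|s-t|<y-z}H(s,z)\,ds\,dz.
\end{equation}

We work in the triangle $\{y>0,\ |t|+y<\pi\}$, which the boundary $y=\pi$ does not influence. There $W$ is given by the usual d'Alembert formula, with an odd reflection at $y=0$ if $\delta_2=1$ and an even one otherwise. The potential $q$ and the Robin coefficient contribute integrals of $W$. By Gronwall's lemma $W$ is bounded, so these integrals are Lipschitz continuous. Hence, for $t\ge0$,
$$W=W_0-\delta_2\gamma(0)\mathbf 1_{\{t>y\}},\qquad W_0\hbox{ Lipschitz continuous},\quad W_0(0,y)=\gamma(y).$$
Similarly $\tilde W$ is bounded. Applying Gronwall's lemma to (\ref{side}), and then differentiating (\ref{side}) in $t$, we get $|Y|+|Y_t|\le C\int_0^y|h|$. Thus $H_0=hW_0-\tilde qY$ satisfies
$$H_0(0,z)=h(z)\gamma(z),\qquad|\partial_sH_0(s,z)|\le C|h(z)|+C\int_0^z|h|.$$

Now take $t=0$ in (\ref{side}) and differentiate in $y$:
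$$\int_0^yH_0(y-z,z)\,dz=\delta_2\gamma(0)\int_0^{y/2}h(z)\,dz.$$
A second differentiation gives, for almost every $y\in(0,\pi)$,
\begin{equation}\label{volt}
\gamma(y)|h(y)|\le\tfrac12\gamma(0)|h(y/2)|+C\int_0^y|h|.
\end{equation}
For small $y$, this implies $\|h\|_{L^\infty(0,y)}\le(\frac23+Cy)\|h\|_{L^\infty(0,y)}$. So $h=0$ in some interval $(0,y_1)$. The first term on the right of (\ref{volt}) then vanishes for $y<2y_1$, and Gronwall's lemma gives $h=0$ up to $\min(2y_1,\pi)$. Repeating this argument, we obtain $h=0$.

\step{Step 5: Conclusion.}
Both $p$ and $\tilde p$ solve $p''=qp-\gamma p^2$. By (\ref{tr}) they have the same Cauchy data at $x=0$. Hence $p=\tilde p$, and $\mu=2\gamma p-q=\tmu$. Now $u$ and $\tu$ solve the same equation, so $u=\tu$ for $t>0$ by Theorem \ref{ucp}(a). Letting $t\to0$, we get $u_0=\tu_0$. $\Box$

\subsection{Genericity and counterexamples}

\pf{Proposition \ref{gen}}
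(a) We first recall why the functions $e_k^2$ are linearly independent. Let $\phi=\phi_\lambda$ be as in Theorem \ref{SL}, and let $\sigma=e_k\phi'-e_k'\phi$. Then $\sigma'=(\lambda_k-\lambda)e_k\phi$, $\sigma(0)=0$ and $\sigma(\pi)=\ell^*(e_k)\Delta(\lambda)$. Therefore
$$\int_0^\pi\big(e_k^2(\phi^2)'-(e_k^2)'\phi^2\big)=2\int_0^\pi e_k\phi\,\sigma=\frac{\ell^*(e_k)^2\Delta(\lambda)^2}{\lambda_k-\lambda}.$$
The right-hand sides are linearly independent functions of $\lambda$, which proves the claim.

Let $O$ be the set of $\mu\in E$ for which $A-\mu$ is invertible. It is open, and adding constants to $\mu$ shows that it is dense. On $O$, the operator $L$ is invertible. By the implicit function theorem, $p$ and the $\lambda_k$ depend smoothly on $\mu$, with variations
$$L\dot p=p\dot\mu,\qquad\dot\lambda_k=\int e_k^2\,(2\gamma\dot p-\dot\mu).$$
Let $(n_k)$ be a nonzero, finitely supported sequence of integers. Set $h=\sum n_ke_k^2$ and $z=L^{-1}(\gamma h)$. The differential of $\sum n_k\lambda_k$ is $\dot\mu\mapsto\int(2pz-h)\dot\mu$. If it vanished, we would have $h=2pz$, and so $(A-\mu)z=\gamma h-2\gamma pz=0$. This would give $z=0$ and $h=0$, a contradiction. Hence $\{\sum n_k\lambda_k\ne0\}$ is open and dense in $O$. There are countably many sequences $(n_k)$, and (a) follows.

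(b) We regard $c_k$ as a function of $v(0)$, where $v_t+Lv=-\gamma v^2$. For complex $v(0)$ in a small ball $B$ of $L^\infty$, the contraction principle gives a global solution. It depends holomorphically on $v(0)$ and decays exponentially, uniformly in $B$. By Lemma \ref{exp},
$$c_k=\lim_{t\to\infty}e^{\lambda_kt}\Big\langle v(t)-\sum_{\nu<\lambda_k}e^{-\nu t}v_\nu,\ e_k\Big\rangle$$
uniformly in $B$. The $v_\nu$ in this sum are polynomials in $c_1,\dots,c_{k-1}$. By induction, $c_k$ is holomorphic in $B$, and the same formula gives $dc_k(0)=\langle\cdot,e_k\rangle$.

Let $u_0\in X_J\setminus\{0\}$ and $v=u-p$. For large $T$, we have $v(T)\in B$, $dc_k(v(T))\ne0$ and $c_k(v(0))=e^{\lambda_kT}c_k(v(T))$. So $c_k$ is smooth near $v(0)$, with
$$dc_k(v(0))\,w=\langle\mathcal U(T,0)w,\Psi_T\rangle.$$
Here $\mathcal U$ is the propagator of $\partial_t+L+2\gamma v$, and $\Psi_T\ne0$ represents $e^{\lambda_kT}dc_k(v(T))$. This functional is indeed continuous on $L^2$, since it factors through $\mathcal U(T+1,T):L^2\to L^\infty$.

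Suppose that $c_k$ vanishes in a neighbourhood of $u_0$ in $X_J$. Then its derivative vanishes in every direction $w\in X_J$. The function $\Psi(t)=\mathcal U(T,t)^*\Psi_T$ solves the adjoint equation, which we extend to $t<0$ by setting $v=0$ there, and $\Psi(0)=0$ in $J$. After reversing time, Theorem \ref{ucp}(b) and (c) give $\Psi_T=0$, a contradiction. Thus $\{c_k\ne0\}$ is open and dense in $X_J$ for each $k$. $\Box$

\pf{Proposition \ref{cex}}
(a) Let $\mu$ be continuous, piecewise affine, supported in $[\pi/3,2\pi/3]$ and not symmetric about $\pi/2$. Set $\tmu(x)=\mu(\pi-x)$. The operators $A-\mu$ and $A-\tmu$ have the same spectrum, hence the same function $\Delta$. Their Green functions $\phi_\lambda(x)\psi_\lambda(x')/\Delta(\lambda)$ therefore agree for $x<\pi/3$ and $x'>2\pi/3$. If $u_0$ is supported in $(2\pi/3,\pi)$, the Laplace transforms of the two solutions agree in $(0,\pi/3)$. We take $x_0$ in this interval.

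(b) Let $\Phi>0$ be smooth, with $\Phi'(0)=\Phi'(\pi)=0$. The function $u=\Phi(x)/(1+e^{-t})$ solves the problem with
$$\mu=1-\Phi''/\Phi,\qquad\gamma=1/\Phi,\qquad u_0=\Phi/2.$$
It suffices to take two such functions $\Phi$ which agree only near $x_0$. $\Box$

\section{Discussion}\label{sec:disc}

For a positive initial density, the conclusion of \cite{RC} holds for all bounded growth rates. The reason is that the solution extends to imaginary times. On the imaginary axis, $t=0$ is an interior point of the observation interval, and the initial density plays the role of the snapshot required by the Carleman method.

Theorem \ref{th3} relies on competition. In a linear model with unknown initial state, a record at an endpoint only reveals eigenvalues and the amplitudes of the modes. Here, each fast mode is also modulated by the slower ones, and this reveals the weighted masses (\ref{mass}). These masses determine $\gamma$, and then $\mu$.

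Some natural statements remain unproved. We do not know whether, for $\gamma>0$, Theorem \ref{th1} holds for every $u_0\ge0$ and every pair $\mu,\tmu$. Theorem \ref{th3} gives this only generically, and Proposition \ref{cex}(a) shows that a full proof would have to use the nonlinearity. We also do not know whether (H1) can be dropped. Our use of complex times does not allow the additional known $C^1$ reaction term of \cite{CGHR}. Finally, we prove no stability estimate. Since Theorem \ref{th3} uses analytic continuation up to $t=\infty$, it should not be read as a reconstruction method.

\appendix
\section*{Appendix A: classical results}
\setcounter{section}{1}\setcounter{lemma}{0}\setcounter{equation}{0}

The three parts of the first theorem can be found respectively in \cite{SS}, \cite{AV,EF} and \cite{LM}.

\begin{theorem}\label{ucp}
Let $I$ be a bounded interval and let $\kappa(t,x)$ be bounded. Let $w\in H^1_{\rm loc}((t_1,t_2);L^2(I))\cap L^2_{\rm loc}((t_1,t_2);H^2(I))$ solve $w_t=w_{xx}+\kappa w$, and let $t_0\in(t_1,t_2)$.

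(a) If $w=w_x=0$ on $(t_1,t_2)\times\{x_0\}$ for some $x_0\in\bar I$, then $w\equiv0$.

(b) If $w(t_0,\cdot)$ vanishes on an open subinterval, then $w(t_0,\cdot)\equiv0$.

(c) If $I=(0,\pi)$, $w$ satisfies our boundary conditions and $w(t_0,\cdot)\equiv0$, then $w\equiv0$ for $t<t_0$.
\end{theorem}

For the next theorem, see \cite[Ch.~1]{FY}. We set $\delta_j=1$ if $\beta_j=0$ and $\delta_j=0$ otherwise, and $\omega_k=k-1+(\delta_1+\delta_2)/2$.

\begin{theorem}\label{SL}
Let $q\in L^\infty(0,\pi)$ be real and $L=A+q$. The eigenvalues of $L$ are simple and, uniformly in $x$,
\begin{equation}\label{asy}
\begin{aligned}
\lambda_k&=\omega_k^2+O(1),\\
e_k(x)&=\sqrt{2/\pi}\,\cos(\omega_kx-\delta_1\pi/2)+O(1/k),\\
e_k'(x)&=-\sqrt{2/\pi}\,\omega_k\sin(\omega_kx-\delta_1\pi/2)+O(1).
\end{aligned}
\end{equation}
Let $\phi_\lambda$ and $\psi_\lambda$ solve $-w''+qw=\lambda w$, with Cauchy data $(\beta_1,\alpha_1)$ at $0$ and $(\beta_2,-\alpha_2)$ at $\pi$ respectively. For given boundary conditions, the entire function $\Delta(\lambda)=\alpha_2\phi_\lambda(\pi)+\beta_2\phi_\lambda'(\pi)$ is determined by the spectrum. The Green function of $L-\lambda$ is $\phi_\lambda(x)\psi_\lambda(x')/\Delta(\lambda)$ for $x\le x'$. Its residue at $\lambda_k$ gives $\ell(e_k)\ell^*(e_k)=-1/\Delta'(\lambda_k)$.
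\end{theorem}

\section*{Appendix B: solutions in complex time}
\setcounter{section}{2}\setcounter{lemma}{0}\setcounter{equation}{0}

Let $\Omega_T=\{t\in\mathbb C:|t|\le T,\ \operatorname{Re}t\ge0\}$.

\begin{lemma}\label{cplx}
Let $f$ be as in Theorem \ref{th2} and $u_0\in\HH$. There is $T>0$, depending only on $f$ and on a bound for $\|u_0\|_{H^2}$, with the following properties. The solution of $u_t+Au=f(x,u)$, $u(0)=u_0$, extends to a function in $C(\Omega_T;\HH)\cap C^1(\Omega_T;L^2)$ which is holomorphic in the interior and solves the equation in $\Omega_T$. Moreover
$$\operatorname*{ess\,sup}_x\int_{-T}^T|u_t(\ii\tau,x)|^2\,d\tau<\infty.$$
In particular, the solutions of $(\mathcal P_{\mu,\gamma,u_0})$ are analytic in $t>0$ with values in $\HH$, for any $u_0$ as in \eqref{hyp}.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{cplx}:}
Let $T\le1$. Let $X$ be the Banach space of continuous maps $w:\Omega_T\to L^2$, holomorphic in the interior, for which
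$$\|w\|_X=\sup_t\|w(t)\|+\sup_{|\theta|\le\pi/2}\ \operatorname*{ess\,sup}_x\Big(\int_0^T|w(re^{\ii\theta},x)|^2dr\Big)^{1/2}<\infty.$$
By Theorem \ref{SL}, the normalized eigenfunctions of $A$ are uniformly bounded, and its eigenvalues $\sigma_k\ge0$ satisfy $|\sigma_j-\sigma_k|\ge c|j-k|^2$. The number $\sigma_je^{\ii\theta}+\sigma_ke^{-\ii\theta}$ has nonnegative real part and modulus at least $|\sigma_j-\sigma_k|$. If $w_0\in L^2$ has coefficients $b_k$ in this basis, Schur's test gives the Ingham-type bound
$$\int_0^\infty e^{-2r}\big|(e^{-re^{\ii\theta}A}w_0)(x)\big|^2dr\le C\sum_{j,k}\frac{|b_j||b_k|}{1+|j-k|^2}\le C\|w_0\|^2.$$

For $F:\Omega_T\to L^2$ continuous and holomorphic in the interior, set
$$\mathcal S(w_0,F)(t)=e^{-tA}w_0+t\int_0^1e^{-(1-s)tA}F(st)\,ds.$$
By Minkowski's inequality, $\|\mathcal S(w_0,F)\|_X\le C\|w_0\|+CT\sup_t\|F(t)\|$.

For $w\in X$, let $u=u_0+\int_0^tw$. Then $\|u(t)-u_0\|_\infty\le\sqrt T\,\|w\|_X$. It follows that $f_z(x,u)w$ is continuous and holomorphic with values in $L^2$, and that it is a Lipschitz function of $w$ on bounded subsets of $X$. With $w_0=-Au_0+f(x,u_0)$, the map $w\mapsto\mathcal S(w_0,f_z(x,u)w)$ is thus a contraction of a ball of $X$ for small $T$. Let $w$ be its fixed point.

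Along each ray, $f(x,u)$ is $C^1$ with values in $L^2$. So $\mathcal S(u_0,f(x,u))$ is a classical solution of the corresponding linear problem, and its derivative is $\mathcal S(w_0,f_z(x,u)w)=w$. It therefore equals $u$, and $Au=f(x,u)-w$ is continuous and holomorphic in the interior. The last assertion follows by starting the solution at positive times. $\Box$

\section*{Appendix C: large-time expansion}
\setcounter{section}{3}\setcounter{lemma}{0}\setcounter{equation}{0}

Assume that $\lambda_1>0$, so that $\Sigma$ is discrete. The function $v=u-p$ solves $v_t+Lv=-\gamma v^2$ and tends uniformly to $0$. By comparison, it decays exponentially.

\begin{lemma}\label{exp}
Let $v$ be a real or complex solution of $v_t+Lv=-\gamma v^2$ with $\|v(t)\|_\infty\le Me^{-\rho t}$, where $0<\rho<\lambda_1$. There are unique $\HH$-valued polynomials $v_\nu(t)$, $\nu\in\Sigma$, such that for every $R>0$ and $t\ge1$,
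$$\Big\|v(t)-\sum_{\nu\le R}e^{-\nu t}v_\nu(t)\Big\|_{C^1}\le C_Re^{-Rt}.$$
The constant $C_R$ depends on $v$ only through $M$ and $\rho$, and
\begin{equation}\label{rec}
(\partial_t+L-\nu)\,v_\nu=-\gamma\sum_{\nu'+\nu''=\nu}v_{\nu'}v_{\nu''}.
\end{equation}
Under (H1), the $v_\nu$ are independent of $t$, and $v_{\lambda_k}$ is a multiple of $e_k$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{exp}:}
Suppose that $v=E+O(e^{-Rt})$ in $L^\infty$, where $R\ge\rho$ and $E$ is a finite sum of polynomials multiplied by $e^{-\nu t}$, $\nu\in\Sigma$. This holds with $E=0$ and $R=\rho$. Then $v^2=E^2+O(e^{-(R+\rho)t})$.

If $Q$ is an $L^2$-valued polynomial, the equation $w'+(L-\nu)w=Q$ has a polynomial solution. Indeed, we integrate $Q$ on the kernel of $L-\nu$, and we take $\sum_j(-1)^j(L-\nu)^{-j-1}Q^{(j)}$ on its orthogonal complement. Hence there is a sum $E_1$ of the same type as $E$ with $E_1'+LE_1=-\gamma E^2$.

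The function $r=v-E_1$ satisfies $r'+Lr=O(e^{-(R+\rho)t})$ in $L^2$. Let $R'=R+\rho/2$. For $\lambda_k\le R'$, we get $\langle r,e_k\rangle=b_ke^{-\lambda_kt}+O(e^{-R't})$ for some $b_k$. On the span of the other eigenfunctions,
$$\|e^{-tL}\|_{L^2\to C^1}\le C(1+t^{-3/4})e^{-R''t}\quad\hbox{with }R''>R'.$$
Duhamel's formula therefore gives $v=E_1+\sum b_ke^{-\lambda_kt}e_k+O(e^{-R't})$ in $C^1$ for $t\ge1$. Iterating, we obtain the expansion, with constants that depend on $v$ only through $M$ and $\rho$.

The coefficients of such an expansion are unique, so the terms of $E$ with exponent less than $R$ are never modified. Only these terms enter the part of $E^2$ with exponents less than $R'$. This proves (\ref{rec}).

Under (H1), the right-hand side of (\ref{rec}) vanishes when $\nu$ is an eigenvalue, and $L-\nu$ is invertible otherwise. The last assertion follows by induction on $\nu$. $\Box$

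\end{document}
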